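\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Minimal diagrams and bounded moves]{Minimal knot diagrams are not connected by bounded moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 57K10}
\keywords{Knot diagram, crossing number, flype, pass move}

\begin{abstract}
We show that no finite list of tangle moves, even together with pass moves of arbitrary length, connects the minimal diagrams of every knot or reduces every knot diagram to a minimal one. This remains true if any fixed number of extra crossings is allowed along the way.
\end{abstract}

\maketitle

A \textit{diagram} of a knot $K \subset S^3$ is a generic projection of $K$ to a sphere, with the over-strand recorded at each crossing. We write $c(D)$ for the number of crossings of a diagram $D$, and call $D$ \textit{minimal} if $c(D)$ equals the crossing number $c(K)$. A \textit{flype} turns over a tangle with four ends, moving a crossing from one side of it to the other. A \textit{pass move} reroutes an arc that runs over everything it meets, or under everything it meets.

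Any two minimal diagrams of a prime alternating knot are related by flypes~\cite{mt, thist}. For other knots, Little assumed that flypes and a certain pass move would suffice. Perko's pair~\cite{perko} shows that they do not, and later tabulations have added new moves as the need arose~\cite{htw}. This leaves the question of whether some finite list of moves preserving the number of crossings is enough.

There is a parallel question about simplification. Goeritz~\cite{goeritz} observed that one may have to add crossings before Reidemeister moves can remove any. Burton et al.~\cite{burton} found unknot diagrams that need three extra crossings, and Lunel, de Mesmay and Spreer~\cite{lms} found diagrams of split links that need arbitrarily many. The latter examples are undone by pass moves, so one might hope that a larger set of moves would simplify every diagram monotonically. Kauffman~\cite{kauffman} considers such moves for the unknot, Petronio and Zanellati~\cite{pz} propose a list for all knots on experimental grounds, and the recent preprint~\cite{hard} takes up the question for Reidemeister moves together with descending strand pickups. We will show that both questions have a negative answer for all moves that are bounded in the following sense:

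\begin{Def}
\label{movedef}
Two diagrams $D$, $D'$ of the same knot differ by a \textit{move of width $k$} if one of the following holds.
\begin{enumerate}
\item[(a)] There are disjoint disks $P_1,\dots,P_r$ that contain all but at most $k$ crossings of $D$, and whose boundaries each meet $D$, in at most $k$ points altogether. There are also disjoint disks $P'_i$ and homeomorphisms $P_i \rightarrow P'_i$, of either orientation, taking the projection of $D$ in $P_i$ to the projection of $D'$ in $P'_i$.
\item[(b)] The diagrams become identical after erasing at most $k$ arcs from each, where every erased arc switches between over and under at most $k$ times.
\end{enumerate}
\end{Def}

Reidemeister moves, flypes and pass moves of any length have width $8$. Any finite list of moves given by pictures with boxes, in which the boxes may hold arbitrary tangles and may be moved or turned over, has width $k$ for some $k$.

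\begin{Thm}
\label{mainthm}
For all positive integers $k$ and $m$ there is a hyperbolic knot $K$ with diagrams $D_1$, $D_2$, $D_3$ such that:
\begin{enumerate}
\item $D_1$ and $D_2$ are minimal, and every sequence of moves of width $k$ from $D_1$ to $D_2$ passes through a diagram with more than $c(K) + m$ crossings.
\item $D_3$ is not minimal, and every sequence of moves of width $k$ from $D_3$ to a diagram with fewer crossings passes through a diagram with more than $c(D_3) + m$ crossings.
\end{enumerate}
\end{Thm}

Some bound on the moves is needed, since $D_2$ comes from $D_1$ by turning over a single tangle with $2k+6$ ends. The theorem does not cover moves that carry arbitrarily many strands at once, or that reroute an arc weaving over and under arbitrarily often. It does not address the unknot, and the proof gives no estimate for $c(K)$.

The general idea of tracking a condition that persists along a deformation comes from Johnson's study of once-stabilized Heegaard splittings~\cite{johnson}. He follows an isotopy of a surface by comparing it, at each moment, with a fixed sweep-out. A distance hypothesis forces the surface to \textit{span} the sweep-out at all times. Two levels witness the spanning, and when one of them is lost he jumps to another. Here, a bound on the number of crossings plays a role similar to that of distance. It forces every diagram in a sequence to span certain rigid parts of the knot, and the witnesses are faces of the diagram. A move can destroy some witnesses, but others survive. As in the theorems on flipping Heegaard splittings~\cite{htt, johnson:flip}, spanning comes with a sign, and the signs are what tell the diagrams apart.

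Three other ideas are borrowed. Generalized flypes on many strands are suggested as a source of hard diagrams in~\cite{burton}. Linking numbers are used to control the crossings of links built from graphs in~\cite{mss}. The passage from bounded canonical genus to boundedly many twist regions is due to Stoimenow~\cite{stoimenow} and Brittenham~\cite{britt}.

We build the knots in Section~\ref{ringsect}, and show in Section~\ref{marksect} that their twist regions can be found in every diagram with few crossings. Spanning is established in Section~\ref{spansect}, and the proof is completed in Section~\ref{proofsect}.

\section{Knots built from rings}
\label{ringsect}

Fix $k$ and $m$. Set $s = k+3$ and $\mu = m + (s+16)^2$, and let $\ell \geq 2000\mu$ be a multiple of four.

A \textit{plan} consists of disjoint oriented circles in the plane, called \textit{rings}, and disjoint arcs called \textit{contacts}. Each contact joins two different rings, which run in opposite directions at its ends. Shrinking the contacts to points gives a four-valent plane graph $G$. At each vertex of $G$ there are two \textit{end faces}, between the two rings, and two \textit{side faces}.

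Our plan begins with $s$ concentric \textit{long rings} $L_1,\dots,L_s$, numbered outward. Their orientations alternate, and $L_s$ is counterclockwise. Outside $L_s$ we place two identical \textit{meshes}. A mesh is a piece of the hexagonal circle packing, with counterclockwise rings and a contact between each pair of neighbors. It is made of three trapezoids, in each of which every row is one ring shorter than the row below it. The first is the \textit{wall}, with eight rows and $6\ell$ rings in its bottom row. The other two are \textit{towers}, with $\ell$ rows and $2\ell$ rings in the bottom row. The towers stand on the wall, at least ten rings from each other and from its ends. Let $n > 3\ell^2/2$ be the number of rings in a tower.

Join each ring in the bottom row of each wall to $L_s$ by a contact, and group these rings into consecutive pairs. Going counterclockwise, just after each pair we put a \textit{staircase}: a connector between $L_s$ and $L_{s-1}$, then one between $L_{s-1}$ and $L_{s-2}$, and so on down to $L_1$. In all but one of the staircases, a connector is a single contact. In the remaining staircase, each connector is a row of three small rings. Each of the three is oriented like the inner of the two long rings, and has a contact with both long rings and with its neighbors in the row.

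The sector containing a mesh and its staircases will be called a \textit{block}. The two blocks are joined by two \textit{necks}, each made of $s$ parallel strands. A ring of a mesh is \textit{inner} if the $19$ rings within two steps of it in the packing all belong to the mesh. Inner rings of a tower are defined in the same way. We will use two properties of $G$: \\

\begin{enumerate}
\item[(G1)] No two faces share more than one edge. The two side faces of a vertex are distinct, and the only faces that share an edge with both are the end faces of that vertex. \\
\item[(G2)] Any two towers are joined by $k+1$ edge-disjoint paths in $G$. Each path passes through a contact of an inner ring in every row of the two towers that has inner rings. \\
\end{enumerate}

Within a mesh, (G1) holds because the rings and contacts triangulate a disk in which no interior edge joins two boundary vertices. Elsewhere it holds because the attachments on the two sides of each long ring alternate. Thus a face lying across a long ring from a connector, or from a pair of wall rings, meets on that side only the two faces flanking it and the triangles inside it. For (G2), take $k+1$ widely spaced slanted columns of rings in each tower, continued down through the wall. Join the two nearest columns along $L_s$, the next two along $L_{s-1}$, and so on, using staircases to get down and back up. These paths are nested.

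To make a diagram, replace each contact $e$ by a twist region with $t_e$ crossings between its two rings. We choose the handedness so that the crossings are positive when the strands run in opposite directions. If every $t_e$ is even, the components of the resulting link are the rings.

Suppose that a triangular face of $G$ is an end face at all three of its vertices, and that its sides lie on three different components. Making these three $t_e$ odd joins the three components into one. If we also reverse the three sides, the strands of every twist region still run in opposite directions. We use this operation to absorb all the rings into $L_s$, two at a time:
\begin{itemize}
\item In the special staircase, work inward. If $a,b,c$ is the row between $L_{i+1}$ and $L_i$, use the triangles $(L_{i+1},b,c)$ and $(L_i,a,b)$.
\item In each trapezoid, list the rings row by row from the bottom, reversing direction at each row, and pair off consecutive rings. The number of rows is a multiple of four, so no ring is left over, and each pair forms a triangle with a ring already absorbed.
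\end{itemize}
No two of these triangles share a contact. From now on, $t_e$ is odd on their contacts and even on all others, so we have a knot $K^\flat$.

A \textit{crossing disk} for a twist region is a disk perpendicular to the projection sphere that passes through one of its bigons and meets the knot in two points. Its boundary is a \textit{crossing circle}. Let $\Delta_e$ be a crossing disk at the contact $e$, let $c_e = \partial \Delta_e$ and let $C = \bigcup c_e$. Let $\delta$ be the half twist on $s$ strands with the same handedness as the twist regions. Insert $\delta^{2N}$ in one neck, and call the resulting knot $K$ and its diagram $D_1$. The exterior $X$ of $K \cup C$ depends on $N$, but not on the numbers $t_e$.

\begin{Lem}
\label{hyplem}
If $N$ is large then $X$ is hyperbolic.
\end{Lem}

\begin{proof}
We use the following theorem of Adams~\cite{adams:gen}. Start with a connected, prime, reduced alternating diagram that is not a closed two-braid. Add circles that bound disjoint disks perpendicular to the projection sphere. Suppose that each circle passes through two distinct faces with no common edge, and that no two circles use the same pair of faces. Then the resulting link is hyperbolic.

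Let $A$ be a circle around the $s$ strands of the neck. Reversing the handedness of a twist region does not change the exterior of $K^\flat \cup C \cup A$, so we may assume that the diagram of $K^\flat$ is alternating. The hypotheses then follow from (G1). Since $X$ is the $-1/N$ filling of this exterior along $A$, Thurston's Dehn filling theorem~\cite{thurston} completes the proof.
\end{proof}

Fix such an $N$. The last parameter is a large number $t$, and \textit{bounded} will always mean bounded independently of $t$. Choose the $t_e$ so that any two differ by at least two. If $e$ joins two rings of a tower, we require that $t_e - t$ be non-negative and bounded. For the other contacts we require that $t_e - \sqrt{t}$ be bounded. Set $c_0 = c(D_1)$.

Rotating one block through a half turn, about an axis running along the necks, moves one factor $\delta$ from the first neck to the second. The result is a diagram $D_2$ of $K$, which also has $c_0$ crossings.

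\begin{Def}
\label{spandef}
Let $Z$ be an inner ring of a tower, with contacts $e_1,\dots,e_6$ in counterclockwise order. A \textit{star} of type $Z$ in a diagram is a face whose sides, read in order, are shared with $t_{e_1}-1$ bigons, one triangle, $t_{e_2}-1$ bigons, one triangle, and so on through $e_6$. Its \textit{sign} is positive if this order is counterclockwise and negative otherwise. Its \textit{body} is the closure of the face together with these bigons and triangles. A diagram \textit{spans} a tower with sign $\epsilon$ if it has at least $9n/10$ stars of sign $\epsilon$ whose types lie in that tower.
\end{Def}

The $t_e$ are distinct, so a star determines its type and its sign. The diagram $D_1$ spans all four towers positively, while $D_2$ spans the two towers of the rotated block negatively and the other two positively. The theorem will follow from this Lemma, which the rest of the paper proves:

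\begin{Lem}
\label{keylem}
If $t$ is large then $c(K) = c_0$, and the following hold for diagrams of $K$ with at most $c_0 + \mu$ crossings.
\begin{enumerate}
\item Each such diagram spans each tower with exactly one sign.
\item In a minimal diagram, two towers on the same wall have the same sign.
\item A move of width $k$ between two such diagrams either preserves all four signs or reverses all four.
\end{enumerate}
\end{Lem}

\section{Twist regions and markings}
\label{marksect}

Let $D$ be a diagram of $K$. A \textit{marking} of $D$ is a choice, for each contact $e$, of a twist region $R_e$ of $D$ with more than $2k+2$ crossings, such that some isotopy of $S^3$ takes the knot drawn by $D$ to the knot drawn by $D_1$ and takes a crossing disk $\Delta'_e$ of each $R_e$ to $\Delta_e$. We are free to slide $\Delta'_e$ to any bigon of $R_e$.

\begin{Lem}
\label{twistlem}
There is a bound on $c_0 - c_+(D)$ for all diagrams $D$ of $K$, where $c_+$ counts positive crossings. If $c(D) \leq c_0 + \mu$ then all but a bounded number of crossings of $D$ lie in a bounded number of positive twist regions whose strands run in opposite directions.
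\end{Lem}

\begin{proof}
At every crossing of $D_1$, the $B$-smoothing is the one parallel to the rings. It returns the circles of the plan, and each crossing joins two different circles. So $D_1$ is $B$-adequate, and such a diagram minimizes the number of positive crossings~\cite[Theorem 5.13]{lickorish}. All crossings of $D_1$ outside $\delta^{2N}$ are positive, which gives the first claim.

Now suppose $c(D) \leq c_0 + \mu$. Then $D$ has a bounded number of negative crossings. It also has a bounded number of nugatory crossings, since these can be removed without changing the signs of the others.

The bigons in the twist regions of $D_1$ are Seifert circles, so the genus $g$ of $K$ is bounded. Bennequin's inequality~\cite{bennequin} says that $w - \sigma \leq 2g-1$ for a diagram with writhe $w$ and $\sigma$ Seifert circles. Hence $c(D) - \sigma(D)$ is bounded. In the Seifert graph of $D$, a vertex of valence one gives a nugatory crossing. It follows that the vertices of valence other than two have bounded total valence. A Seifert circle with exactly two crossings, neither of them nugatory, bounds a bigon. This proves the second claim.
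\end{proof}

\begin{Lem}
\label{marklem}
If $t$ is large then $K$ is hyperbolic and every diagram of $K$ with at most $c_0 + \mu$ crossings has a marking.
\end{Lem}

\begin{proof}
The exterior $M_t$ of $K$ is a filling of $X$ along slopes that tend to infinity with $t$. By Thurston's theorem, $M_t$ is eventually hyperbolic, the circles $c_e$ are geodesics whose lengths tend to zero, and the lengths of all other closed geodesics stay bounded below.

Suppose there are diagrams with no marking for a sequence $t \rightarrow \infty$. By Lemma~\ref{twistlem}, we can pass to a subsequence in which they are obtained from one diagram, of a knot $K'$, by full twists along an unlink $C'$ of crossing circles. The numbers of twists tend to infinity, and all the twists have the same handedness. Each circle of $C'$ has linking number zero with $K'$. Let $Y$ be the exterior of $K' \cup C'$.

If two circles of $C'$ cobound an annulus in $Y$, with longitudinal boundary slopes, then we discard one and add its twists to the other. The new number of twists still tends to infinity. The core of the new filling is isotopic in $M_t$ to the circle that we kept. After repeating this, we may assume that no two circles are parallel in this sense.

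The manifold $Y$ is irreducible. Otherwise some circles of $C'$ would lie in a ball missing the rest of the link. Omitting their twists would give a diagram of $K$ with too few positive crossings, contrary to Lemma~\ref{twistlem}.

We claim that $Y$ is hyperbolic. Consider the effect of the fillings on each piece of its JSJ decomposition. For large $t$, a hyperbolic piece stays hyperbolic. In a Seifert piece, a filling along a circle of $C'$ whose longitude is not the fiber creates an exceptional fiber of large order. If all its fillings are of this kind, the piece keeps incompressible boundary and does not become $T^2 \times I$.

Now let $Q$ be a Seifert piece in which the longitude of some $c' \subset C'$ is a fiber. Then two regular fibers of $Q$ have linking number zero. This rules out exceptional fibers, so $Q$ is the product of $S^1$ with a planar surface having at least three boundary circles. If another circle $c'' \subset C'$ met $Q$, the fiber would be its longitude or its meridian, again because fibers do not link. The first is excluded because $c''$ is not parallel to $c'$, and the second because $c''$ does not link $c'$. So after filling, $Q$ is a product over a planar surface with at least two boundary circles.

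Thus all the JSJ tori of $Y$ remain incompressible in $M_t$. Since $M_t$ is hyperbolic, exactly one filled piece is hyperbolic and the others are copies of $T^2 \times I$ in a collar of $\partial M_t$. In such a copy, a circle $c'$ would be isotopic to an essential curve on $\partial M_t$. As $c'$ does not link $K$, this curve would be a longitude, which is impossible because $c'$ is unknotted and $K$ is not. This proves the claim.

Thurston's theorem now applies to $Y$ as well as to $X$. For large $t$, both $C'$ and $C$ are isotopic in $M_t$ to the link formed by the short geodesics. Let $R_e$ be the twist region whose circle is taken to $c_e$. After the isotopy, its crossing disk $\Delta'_e$ and the disks $\Delta_f$ all define thrice-punctured spheres in $X$.

It remains to show that $\Delta'_e$ is isotopic to $\Delta_e$. Each of these surfaces can be made totally geodesic~\cite{adams:pants}. Two distinct ones could only meet in simple geodesics, and every simple geodesic in a thrice-punctured sphere runs out a cusp. On each cusp their boundary slopes agree, so they are disjoint. Hence either $\Delta'_e = \Delta_e$, or $\Delta'_e$ misses all the $\Delta_f$ and forms a sphere with $\Delta_e$.

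In the second case, identify $G$ with the graph whose vertices are the $\Delta_f$ and whose edges are the arcs of $K$ between them. The sphere separates the two ends of the vertex $e$ and meets the edges in two more points. By planar duality and (G1), these points lie on the two edges at one end of $e$. So the sphere bounds a ball $B$ that contains two arcs of $K$ and no other disk $\Delta_f$.

Add a half twist, outside $B$, to each twist region with $t_f$ odd. The two arcs then lie on the two rings that meet at $e$, and these rings form a closed two-braid with axis $c_e$. The exterior of the braid and its axis is fibered, with fiber $\Delta_e$. The surface $\Delta'_e$ is a disjoint, homologous thrice-punctured sphere, so the two cobound products. In particular $B$ is a product, and $\Delta'_e$ is isotopic to $\Delta_e$ in $X$.

Disjoint families of incompressible surfaces that are isotopic one at a time, with no two in a family parallel, are isotopic as families. So the $R_e$ form a marking, which is a contradiction.
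\end{proof}

\section{Spanning}
\label{spansect}

Let $D$ be a marked diagram with $c(D) \leq c_0 + \mu$. For each odd $t_e$, add one crossing to $R_e$, next to its disk and with the same handedness. Call the result $D^*$. By the definition of a marking, $D^*$ and $D_1^*$ represent the same link, whose components are the rings.

In $D_1^*$ no ring crosses itself, and all crossings between two given rings have the same sign. For the long rings, this is because the crossings of $\delta^{2N}$ between $L_i$ and $L_{i+1}$ are positive, like those at their contacts. Thus $c(D_1^*)$ is twice the sum of the absolute values of the linking numbers.

Call a crossing of $D^*$ \textit{bad} if it is a self-crossing of a ring, or joins two rings with linking number zero, or has sign opposite to the linking number of its rings. Two rings with linking number $\lambda$ have at least $2|\lambda|$ crossings that are not bad. We added equally many crossings to $D$ and to $D_1$, so
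\begin{equation}
\label{badeq}
\#\{\text{bad crossings of } D^*\} \leq c(D) - c_0 \leq \mu.
\end{equation}
In particular $c(D) \geq c_0$, so $c(K) = c_0$.

An inner ring $Z$ of a mesh is \textit{good} if none of the $19$ rings within two steps of it has a bad crossing. By (\ref{badeq}), all but at most $38\mu$ inner rings are good.

\begin{Lem}
\label{goodlem}
If $Z$ is good then the subdiagram of $D^*$ formed by these $19$ rings is either the corresponding subdiagram of $D_1^*$, or that subdiagram turned over. Adjacent good rings fall into the same case. If $Z$ is an inner ring of a tower, it gives a star of type $Z$ in $D$, which is positive in the first case and negative in the second.
\end{Lem}

\begin{proof}
The subdiagram of $D_1^*$ is prime, reduced and alternating. The subdiagram of $D^*$ has no bad crossings, so it has the same number of crossings and is minimal. A minimal diagram of a prime alternating link is reduced and alternating~\cite{thist}, and any two such diagrams are related by flypes, up to turning the sphere over~\cite{mt}. The contact graph of the $19$ rings is three-connected, so the only flypes move a crossing along its own twist region. Hence the two subdiagrams agree, up to turning over. The linking numbers at different contacts are distinct, so this identification takes each ring to itself.

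The subdiagrams for adjacent good rings share a triangle of rings. The cyclic order of its three twist regions determines the case for both.

Finally, the other rings of $D^*$ do not cross $Z$ or its six neighbors, and $D^*$ is connected. So the face inside $Z$, together with the adjacent bigons and triangles, consists of faces of $D^*$. Removing the added crossings leaves a star in $D$.
\end{proof}

We call the stars given by this Lemma \textit{good stars}. Every crossing in the body of a good star lies in a twist region of $D$ that corresponds to a contact $e$ of the tower and has exactly $t_e$ crossings. Each such twist region meets at most four good bodies. The bodies of adjacent good stars overlap.

\begin{Lem}
\label{giantlem}
Discard any $8k$ good stars. In each tower, the remaining good stars include a family of at least $9n/10$ stars of one sign, such that the union of their bodies is connected and the family contains a star for every inner ring in some row.
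\end{Lem}

\begin{proof}
The inner rings of a tower lie in $\ell - 4$ rows, and at least $\ell - 10$ slanted columns contain an inner ring from each of these rows. At most $38\mu + 8k$ inner rings are discarded or fail to be good. Take the inner rings in all the rows and in all such columns that avoid them. This family is connected, so by Lemma~\ref{goodlem} it has one sign. It omits at most $2\ell(38\mu + 8k) + 12\ell < n/10$ rings of the tower.
\end{proof}

The next Lemma says that there is little room for any other stars. We allow arcs to be erased, in which case the faces in the body of a star must be disks without loose ends.

\begin{Lem}
\label{countlem}
If $t$ is large then a diagram with at most $c_0 + \mu$ crossings has fewer than $4n$ stars, even after some of its arcs are erased.
\end{Lem}

\begin{proof}
A star has at least $6t$ corners. At the crossing where one of these corners lies, the two neighboring corners belong to bigons or triangles. So each crossing is a corner of at most two stars, and there are at most $(c_0+\mu)/3t$ stars. If $E$ is the number of contacts within the four towers, then $c_0/t \rightarrow E$ and $E < 12n$.
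\end{proof}

\section{The Proof of Theorem~\ref{mainthm}}
\label{proofsect}

\begin{proof}[Proof of Lemma~\ref{keylem}]
We have seen that $c(K) = c_0$. By Lemmas~\ref{marklem} and~\ref{giantlem}, a diagram with at most $c_0+\mu$ crossings spans each tower. If it spanned one tower with both signs, it would have at least $5 \cdot 9n/10$ stars, contrary to Lemma~\ref{countlem}. This proves (1). Note that the signs depend only on the diagram, and not on a marking.

In a minimal diagram there are no bad crossings, by (\ref{badeq}), so every inner ring of each mesh is good. The inner rings of a mesh are connected through its wall. Lemma~\ref{goodlem} then gives (2).

For (3), suppose that $D$ and $D'$ have at most $c_0+\mu$ crossings and differ by a move of type (b). An erased arc cannot run the whole length of a twist region with $t$ or more crossings. So it enters at most two such regions, those containing its endpoints, and it meets the bodies of at most eight good stars. Discard these stars, in $D$ and in $D'$, and apply Lemma~\ref{giantlem} to each diagram. The stars obtained are all stars of the common diagram that is left after erasing the arcs. If the sign of some tower were different in $D$ and $D'$, this common diagram would have at least $5 \cdot 9n/10$ stars, again contrary to Lemma~\ref{countlem}. So all four signs are preserved.

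Now suppose the move has type (a), and let $\Gamma = \bigcup \partial P_i$. Choose a marking of $D$. Since $\Gamma$ meets $D$ in at most $k$ points, we can slide each disk $\Delta'_e$ to a bigon that misses $\Gamma$. The curves $\Gamma$ pass through at most $k$ faces, and each face lies in at most three good bodies. Discard those stars and apply Lemma~\ref{giantlem}. For each tower, the resulting family lies in one component of the complement of $\Gamma$. It has more than $k$ crossings, so it lies in one of the disks $P_i$.

This disk is the same for all four towers. Indeed, the marking realizes $G$ in $D$, with the chosen bigons as vertices and arcs of the knot as edges. The curves $\Gamma$ miss the vertices and meet at most $k$ of the edges. Given two towers, one of the $k+1$ paths in (G2) therefore misses $\Gamma$. Each of the two families contains a full row of inner rings, so this path meets both.

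The homeomorphism $P_i \rightarrow P'_i$ takes all four families to families of stars in $D'$. It preserves all their signs if it preserves orientation, and reverses all of them otherwise. Each family has at least $9n/10$ members, so by (1) the families determine the four signs of $D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $t$ large enough for Lemmas~\ref{marklem} and~\ref{keylem}. Then $K$ is hyperbolic and $D_1$, $D_2$ are minimal. Choose one tower from each block. Their signs agree in $D_1$ and disagree in $D_2$. By Lemma~\ref{keylem}, this cannot change along a sequence of moves of width $k$ through diagrams with at most $c_0 + \mu$ crossings. Since $m \leq \mu$, this proves the first part.

For the second part, draw an arc across one block of $D_1$, passing between its two towers. It can be chosen to cross each long ring once and each row of the wall twice, so it meets the diagram in $s+16$ points. Turn over the part of the block between this arc and one of the necks. This adds a half twist on $s+16$ strands and a half twist on $s$ strands. We obtain a diagram of $K$ with at most $c_0 + (s+16)^2$ crossings in which the two towers of this block have opposite signs.

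Among all diagrams of $K$ with these two properties, let $D_3$ have the fewest crossings. By part (2) of Lemma~\ref{keylem}, it is not minimal. Since $c(D_3) + m \leq c_0 + \mu$, the two signs remain opposite along any sequence of moves of width $k$ that starts at $D_3$ and uses at most $c(D_3) + m$ crossings. By the choice of $D_3$, no diagram in such a sequence has fewer crossings than $D_3$.
\end{proof}

\end{document}
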